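\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spann}{span}
\renewcommand{\phi}{\varphi}
\newcommand{\sq}{\mathfrak q_\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}

\title[A short proof of a Neumann--Dirichlet inequality]{A short proof of an
inequality between Neumann and Dirichlet eigenvalues in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rohleder's theorem that a bounded, simply connected
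planar Lipschitz domain has at least $k+2$ Neumann eigenvalues strictly below
its $k$-th Dirichlet eigenvalue. The proof consists of completing two squares
and counting dimensions. It needs no auxiliary operator, no boundary traces and
no unique continuation, and it treats simple and multiple eigenvalues alike.
\end{abstract}

\maketitle

\section{Introduction}

Freeing the boundary of a fixed membrane lowers its frequencies, and it is an
old problem to decide by how many places they move down in the spectrum. For a
bounded, connected Lipschitz domain $\Omega \subset \R^2$ we write
\begin{align*}
 0 = \mu_1 < \mu_2 \leq \mu_3 \leq \dots \qquad \text{and} \qquad
 0 < \lambda_1 < \lambda_2 \leq \lambda_3 \leq \dots
\end{align*}
for the eigenvalues of the Neumann Laplacian $-\Delta_{\rm N}$ and the Dirichlet
Laplacian $-\Delta_{\rm D}$, each repeated as often as its multiplicity
indicates.

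P\'olya \cite{P52} found that $\mu_2 < \lambda_1$, and through the work of
Friedlander \cite{F91} and Filonov \cite{F05} one knows that
$\mu_{k+1} < \lambda_k$ for every $k$, in any dimension $d \geq 2$. For smooth
convex domains in the plane, Payne \cite{P55} obtained
\begin{align}\label{eq:goal}
 \mu_{k+2} < \lambda_k, \quad k \in \N,
\end{align}
and Levine and Weinberger \cite{LW86} reached the index shift $d$ for smooth
convex domains in $\R^d$.

In the plane, convexity was removed by Rohleder. According to
\cite[Theorem~4.1]{R25}, every bounded, simply connected Lipschitz domain
satisfies $\mu_{k+2} \leq \lambda_k$, and equality is excluded if $\lambda_k$ is
simple or if the boundary contains a line segment. His proof constructs a
self-adjoint Laplacian on vector fields, determines its spectrum and
eigenspaces, and combines its min-max principle with unique continuation from
the boundary. The argument was recast in terms of the Hodge Laplacian in
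\cite{FGM,HMZ26,M26}. Recently Rohleder \cite{R26} showed that
\eqref{eq:goal} holds on these domains without either of the two extra
conditions. That proof builds on the same operator and adds an $H^2$-regularity
argument, an analysis of the normal derivatives of eigenfunctions, and a lemma on
the normal field of a Lipschitz curve. For domains with holes, Tang and
Zhang \cite{TZ26} have settled the case $k = 1$.

The purpose of this note is a direct proof of \eqref{eq:goal} for simply
connected domains, and thus of all assertions of \cite[Theorem~4.1]{R25} and
\cite[Theorem~1.1]{R26}; see Theorem~\ref{thm:main}. Two observations account
for the simplification. First, the vector Laplacian and its spectral theory can
be replaced by one identity for the ordinary Dirichlet integral,
Proposition~\ref{prop:identity}. Second, everything that happened on the
boundary can be replaced by the fact that the derivatives of a Dirichlet
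eigenfunction are orthogonal to its eigenspace, Lemma~\ref{lem:orth}. As a
by-product, the Lipschitz condition is needed only to make the Neumann spectrum
discrete.

Several ingredients are taken from earlier work. The idea of applying the
Helmholtz decomposition and the formula \eqref{eq:divcurl} below to fields built
from two copies of the first $k$ Dirichlet eigenfunctions is
Rohleder's \cite{R25}. Handling a multiple eigenvalue by a dimension count which
produces an eigenvector of a finite-dimensional map appears in
\cite[Proposition~3.4]{R26}, where the map acts on boundary data. Tang and
Zhang \cite{TZ26} use pairs of scalar potentials to factorize a vector
Laplacian, and they end their proof for $k = 1$ as we end ours, with an
eigenfunction whose extension by zero has a vanishing directional derivative.
Finally, Lemma~\ref{lem:orth} is the degenerate case of a commutator formula
familiar from universal eigenvalue bounds; see, e.g., \cite{HS97}. No result of
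these papers is assumed in what follows.

\section{Preliminaries}\label{sec:prel}

From now on $\Omega \subset \R^2$ is a bounded, simply connected domain for
which the embedding $H^1(\Omega) \subset L^2(\Omega)$ is compact. By Rellich's
theorem, the last condition holds if $\Omega$ is Lipschitz. Functions are
complex-valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ stand for the inner product
and norm of both $L^2(\Omega)$ and $L^2(\Omega)^2$. For $\lambda \in \R$ and
$f, g \in H^1(\Omega)$ we put
\begin{align*}
 \sq[f,g] := (\nabla f, \nabla g) - \lambda (f,g), \qquad \sq[f] := \sq[f,f].
\end{align*}
The space $\ker(-\Delta_{\rm D} - \lambda)$ consists of those
$f \in H_0^1(\Omega)$ which solve $-\Delta f = \lambda f$ in the sense of
distributions or, equivalently, satisfy $\sq[f,g] = 0$ for all
$g \in H_0^1(\Omega)$.

Let $(\psi_j)$ and $(\phi_j)$ be orthonormal bases of $L^2(\Omega)$ formed by
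Neumann and Dirichlet eigenfunctions with eigenvalues $\mu_j$ and $\lambda_j$,
respectively; here $\psi_1$ is constant. For $\psi \in H^1(\Omega)$ and
$\phi \in H_0^1(\Omega)$ the spectral theorem gives
\begin{align}\label{eq:expansion}
 \sq[\psi] = \sum_{j=1}^\infty (\mu_j - \lambda) |(\psi,\psi_j)|^2, \qquad
 \sq[\phi] = \sum_{j=1}^\infty (\lambda_j - \lambda) |(\phi,\phi_j)|^2.
\end{align}

As in \cite{R25}, we write
$\nabla^\perp \phi = (-\partial_2 \phi, \partial_1 \phi)^\top$ and
$\omega(u) = \partial_1 u_2 - \partial_2 u_1$, so that $\omega(\nabla \psi) = 0$
and $\omega(\nabla^\perp \phi) = \Delta \phi$ as distributions. We will integrate
by parts only when one factor lies in $H_0^1(\Omega)$, which is legitimate on any
open set. For $u \in C_0^\infty(\Omega)^2$, two such integrations give
$(\partial_1 u_1, \partial_2 u_2) = (\partial_2 u_1, \partial_1 u_2)$. The mixed
terms in $\|\diver u\|^2 + \|\omega(u)\|^2$ therefore cancel, and by density
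\begin{align}\label{eq:divcurl}
 \|\diver u\|^2 + \|\omega(u)\|^2 = \|\nabla u_1\|^2 + \|\nabla u_2\|^2,
 \quad u \in H_0^1(\Omega)^2.
\end{align}

We also need the classical Helmholtz decomposition. Since it is usually stated
for Lipschitz domains, we include a proof.

\begin{lemma}\label{lem:Helmholtz}
Each $u \in L^2(\Omega)^2$ has a unique representation
\begin{align}\label{eq:Helmholtz}
 u = \nabla \psi + \nabla^\perp \phi \quad \text{with} \quad
 \psi \in H^1(\Omega), \quad (\psi,\psi_1) = 0, \quad \phi \in H_0^1(\Omega),
\end{align}
and the two summands are orthogonal.
\end{lemma}

\begin{proof}
By \eqref{eq:expansion} with $\lambda = 0$, such functions satisfy
$\|\nabla \psi\|^2 \geq \mu_2 \|\psi\|^2$ and
$\|\nabla^\perp \phi\|^2 \geq \lambda_1 \|\phi\|^2$. Hence the maps
$\psi \mapsto \nabla \psi$ and $\phi \mapsto \nabla^\perp \phi$ are injective on
the spaces in question, and their ranges $\nabla H^1(\Omega)$ and
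$\nabla^\perp H_0^1(\Omega)$ are closed. The ranges are orthogonal because
$(\nabla \psi, \nabla^\perp \phi) = -(\psi, \diver \nabla^\perp \phi) = 0$ for
$\phi \in C_0^\infty(\Omega)$.

It remains to see that a field $v$ orthogonal to both ranges is zero, and we may
take $v$ to be real. Testing with $C_0^\infty(\Omega)$ gives
$\diver v = \omega(v) = 0$, so $v$ is harmonic and thus smooth. As $\Omega$ is
simply connected, $v = \nabla h$ for a real $h \in C^\infty(\Omega)$. Then
$\arctan h \in H^1(\Omega)$, and
$0 = (v, \nabla \arctan h) = \int_\Omega |v|^2/(1+h^2)$ shows that $v = 0$.
\end{proof}

We call $\psi$ and $\phi$ in \eqref{eq:Helmholtz} the \emph{potentials} of $u$.
They depend linearly on $u$.

\section{An identity for the potentials of a vector field}

The next formula compares the values of $\sq$ on the components of a field with
its values on the potentials.

\begin{proposition}\label{prop:identity}
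Let $\lambda \in \R$, and let $u \in H_0^1(\Omega)^2$ have the potentials $\psi$
and $\phi$. Then
\begin{align}\label{eq:identity}
 \sq[u_1] + \sq[u_2] = \lambda \sq[\psi] + \lambda \sq[\phi]
 + \|\diver u + \lambda \psi\|^2 + \|\omega(u) + \lambda \phi\|^2.
\end{align}
\end{proposition}

\begin{proof}
Integration by parts and the orthogonality in \eqref{eq:Helmholtz} give
\begin{align*}
 (\diver u, \psi) = -(u, \nabla \psi) = -\|\nabla \psi\|^2, \qquad
 (\omega(u), \phi) = -(u, \nabla^\perp \phi) = -\|\nabla \phi\|^2.
\end{align*}
Expanding the squares, we get
\begin{align*}
 \lambda \sq[\psi] + \|\diver u + \lambda \psi\|^2
 & = \|\diver u\|^2 - \lambda \|\nabla \psi\|^2, \\
 \lambda \sq[\phi] + \|\omega(u) + \lambda \phi\|^2
 & = \|\omega(u)\|^2 - \lambda \|\nabla \phi\|^2.
\end{align*}
Now add the two lines and use \eqref{eq:divcurl} and
$\|\nabla \psi\|^2 + \|\nabla \phi\|^2 = \|u\|^2$.
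\end{proof}

\section{The eigenvalue inequality on simply connected domains}

We come to the result announced in the introduction.

\begin{theorem}\label{thm:main}
Suppose that $\Omega \subset \R^2$ is a bounded, simply connected domain which is
Lipschitz or, more generally, for which $H^1(\Omega)$ embeds compactly into
$L^2(\Omega)$. Then
\begin{align*}
 \mu_{k+2} < \lambda_k \quad \text{for every } k \in \N.
\end{align*}
\end{theorem}

Besides Proposition~\ref{prop:identity}, the proof uses one elementary fact.

\begin{lemma}\label{lem:orth}
If $f, g \in \ker(-\Delta_{\rm D} - \lambda)$, then $(\partial_j f, g) = 0$ for
$j = 1, 2$.
\end{lemma}

\begin{proof}
The functions $x_j f$ and $x_j g$ belong to $H_0^1(\Omega)$, so
\begin{equation*}
 0 = \sq[f, x_j g] - \sq[x_j f, g] = (\partial_j f, g) - (f, \partial_j g)
 = 2 (\partial_j f, g). \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
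Put $\lambda = \lambda_k$ and suppose that $\mu_{k+2} \geq \lambda$. Let
$\ell < k$ be the number of Dirichlet eigenvalues strictly below $\lambda$, and
set
\begin{align*}
 V = \spann\{\phi_1, \dots, \phi_k\}, \qquad
 E = \spann\{\phi_{\ell+1}, \dots, \phi_k\}
 \subset \ker(-\Delta_{\rm D} - \lambda).
\end{align*}
Let $W$ be the space of all fields $u \in V \times V$ whose potentials satisfy
\begin{align*}
 \psi \perp \psi_2, \dots, \psi_{k+1} \qquad \text{and} \qquad
 \phi \perp \phi_1, \dots, \phi_\ell.
\end{align*}
These are $k + \ell$ linear conditions on a space of dimension $2k$. Therefore
\begin{align}\label{eq:dim}
 \dim W \geq k - \ell = \dim E \geq 1.
\end{align}

Take $u \in W$ and recall that also $\psi \perp \psi_1$. From
\eqref{eq:expansion} we read off $\sq[u_1], \sq[u_2] \leq 0$ and
$\sq[\psi], \sq[\phi] \geq 0$. Hence every term in \eqref{eq:identity} is zero.
The vanishing of $\sq[u_1]$ and $\sq[u_2]$ means, by \eqref{eq:expansion}, that
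$u_1, u_2 \in E$. The vanishing of the last term means that
$-\lambda \phi = \omega(u) = \Delta \phi$, so
$\phi \in \ker(-\Delta_{\rm D} - \lambda)$. By Lemma~\ref{lem:orth},
\begin{align*}
 \|\omega(u)\|^2 = -\lambda (\partial_1 u_2 - \partial_2 u_1, \phi) = 0.
\end{align*}
Thus $W \subset E \times E$, and $\omega(u) = 0$ for all $u \in W$.

Next, $W$ contains a non-zero field of the form $(\alpha f, \beta f)^\top$ with
$f \in E$ and $\alpha, \beta \in \C$. This is clear if the map $W \to E$,
$u \mapsto u_1$, has a non-trivial kernel. Otherwise this map is bijective by
\eqref{eq:dim}, so that $W$ is the graph of a linear map $E \to E$, and we take
for $f$ one of its eigenvectors.

For this field, $\omega(u) = 0$ reads
$\beta \partial_1 f - \alpha \partial_2 f = 0$. Since $f \in H_0^1(\Omega)$, the
extension of $f$ by zero satisfies the same equation in $\R^2$, and its Fourier
transform obeys $(\beta \xi_1 - \alpha \xi_2) \widehat f(\xi) = 0$. As
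$(\alpha,\beta) \neq (0,0)$, the first factor vanishes at most on a line.
Hence $f = 0$, a contradiction.
\end{proof}

\begin{remark}
Simple connectivity was used only to find the function $h$ in the proof of
Lemma~\ref{lem:Helmholtz}. On a domain with holes, \eqref{eq:Helmholtz} has a
third orthogonal summand $v$, a harmonic field. The right-hand side of
\eqref{eq:identity} then acquires the term $-\lambda \|v\|^2$, whose sign is
unfavorable, and the argument does not yield \eqref{eq:goal}.
\end{remark}

The disk explains why the proof works with the whole space $W$ and not with a
single non-zero element of it.

\begin{example}
Let $\Omega$ be the unit disk and let $j_{1,1}$ be the first positive zero of the
Bessel function $J_1$. As noted in \cite[Remark~3.5]{R26}, the components of
\begin{align*}
 u(x) = \nabla \big( J_0(j_{1,1} |x|) \big)
 = - j_{1,1} J_1(j_{1,1} |x|) \frac{x}{|x|}
\end{align*}
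span the Dirichlet eigenspace $E$ belonging to
$\lambda_2 = \lambda_3 = j_{1,1}^2$. So $E \times E$ can contain a non-zero field
with $\omega(u) = 0$. What the last two paragraphs of the proof rule out is a
space of such fields whose dimension reaches that of $E$.
\end{example}

\begin{thebibliography}{99}

\bibitem{F05} N.~Filonov,
\emph{On an inequality between Dirichlet and Neumann eigenvalues for the Laplace
operator}, St.\ Petersburg Math.\ J.\ 16 (2005), 413--416.

\bibitem{F91} L.~Friedlander,
\emph{Some inequalities between Dirichlet and Neumann eigenvalues},
Arch.\ Rational Mech.\ Anal.\ 116 (1991), 153--160.

\bibitem{FGM} M.~Fries, M.~Goffeng, and G.~Miranda,
\emph{Friedlander's inequality and the de Rham complex}, arXiv:2412.03369v4;
corrected version of J.\ Spectr.\ Theory 15 (2025), 1593--1613.

\bibitem{HS97} E.\,M.~Harrell II and J.~Stubbe,
\emph{On trace identities and universal eigenvalue estimates for some partial
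differential operators}, Trans.\ Amer.\ Math.\ Soc.\ 349 (1997), 1797--1809.

\bibitem{HMZ26} B.~Hua, F.~M\"unch, and H.~Zhang,
\emph{Inequalities between Dirichlet and Neumann eigenvalues on surfaces},
Math.\ Ann.\ 395 (2026), article 49.

\bibitem{LW86} H.\,A.~Levine and H.\,F.~Weinberger,
\emph{Inequalities between Dirichlet and Neumann eigenvalues},
Arch.\ Rational Mech.\ Anal.\ 94 (1986), 193--208.

\bibitem{M26} M.~Muravyev,
\emph{Hodge Laplacian eigenvalues on surfaces with boundary},
Ann.\ Math.\ Qu\'ebec 50 (2026), 73--92.

\bibitem{P55} L.\,E.~Payne,
\emph{Inequalities for eigenvalues of membranes and plates},
J.\ Rational Mech.\ Anal.\ 4 (1955), 517--529.

\bibitem{P52} G.~P\'olya,
\emph{Remarks on the foregoing paper}, J.\ Math.\ Physics 31 (1952), 55--57.

\bibitem{R25} J.~Rohleder,
\emph{Inequalities between Neumann and Dirichlet Laplacian eigenvalues on planar
domains}, Math.\ Ann.\ 392 (2025), 5553--5571; arXiv:2306.12922.

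\bibitem{R26} J.~Rohleder,
\emph{A strict Neumann--Dirichlet eigenvalue inequality on planar domains},
preprint (2026), arXiv:2611.31134.

\bibitem{TZ26} Q.~Tang and H.~Zhang,
\emph{Neumann--Dirichlet eigenvalue comparison at the first Dirichlet threshold
in the plane}, preprint (2026), arXiv:2609.05893.

\end{thebibliography}

\end{document}
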